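\documentclass[]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage{amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FD}{Frequent-Directions}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{Deterministic Matrix Sketching in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liberty's \FD~algorithm reads the rows of $A \in \R^{n \times m}$ in a stream and deterministically keeps a matrix $B$ with $O(1/\eps)$ rows such that
\[
\|A^TA - B^TB\| \le \eps \|A\|_f^2 \ .
\]
It spends $O(m/\eps)$ operations per row, and Liberty asked whether $O(m)$ is possible.
We show that it is, on a machine with $O(\log m)$ bit words, for all $\eps \ge 2^{-(\log m)^{1/10}}$.
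The algorithm is deterministic, its update time is worst case, and it uses $O(m/\eps)$ space.
With arithmetic operations alone, we compute the exact \FD~sketch using $O(m \log^7(1/\eps))$ operations per row whenever $\log(1/\eps) \le c\sqrt{\log m/\log\log m}$.
Both results rest on an elementary algorithm for matrix multiplication.
It applies an arbitrary $\ell \times \ell$ matrix to $m$ vectors in $O(m \ell \log^7 \ell)$ operations once $m$ is quasi-polynomial in $\ell$.
It also gives deterministic nearly linear time algorithms for low rank approximation and least squares in the corresponding range.
Conversely, we show that any fast sketch with the one sided guarantee of \FD~yields an almost equally fast matrix product.
\end{abstract}

\section{Introduction}
Many computations on a large matrix $A \in \R^{n \times m}$ depend on it only through $A^TA$.
Principal component analysis, low rank approximation and regression are examples.
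A covariance sketch is a matrix $B$ with few rows for which $B^TB$ can stand in for $A^TA$.
When the rows of $A$ arrive in a stream, a sketching algorithm is judged by its memory and by the time it spends on each row.

The memory question is essentially closed.
Liberty's \FD~\cite{Liberty} achieves error $\eps\|A\|_f^2$ with $\ell = O(1/\eps)$ rows.
Ghashami and Phillips \cite{GP} and Ghashami et al.\ \cite{GLPW} showed that its error in fact depends only on the tail of the spectrum.
The latter also showed that its size is optimal up to the word length.
The time question has remained open.
\FD~generalizes the frequent items algorithm of Misra and Gries \cite{MG}, which can be run in constant time per item for every $\eps$ \cite{KSP}.
The matrix version spends $O(1/\eps)$ operations per entry.
The paper \cite{Liberty} ends by asking for an update time of $O(m)$, which is the time it takes to read a row.

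Three routes to faster updates are known.
The first is randomization.
Sampling and hashing touch each entry only a few times \cite{RV}\cite{CW}, but they produce larger sketches, and they may fail.
Huang \cite{Huang} combined such methods with \FD~and obtained fast randomized algorithms with optimal space.
The second route exploits sparsity \cite{GLP}\cite{Huang}.
These algorithms are also randomized, and the gain disappears on dense rows.
For deterministic sketching, $O(m/\eps)$ is still the bound quoted in recent work \cite{Aero}.

The third route, already mentioned in \cite{Liberty}, is fast matrix multiplication.
A batch of $\ell$ rows costs two products whose dimensions are $O(\ell)$, $O(\ell)$ and $m$.
The recent bound $\omega \le 9/4$ \cite{OpenAI}, made constructive in \cite{Pass}, therefore gives update time $m\ell^{1/4+o(1)}$.
When $m=\ell^k$ the relevant exponent is $\omega(1,1,k)$.
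Lotti and Romani \cite{LR} proved that $\omega(1,1,k)-k$ tends to $1$, and the extensions of \cite{OpenAI} to rectangular products give $\omega(1,1,k) \le k+1+O(1/k)$ \cite{Uznanski}\cite{ABZ}.
These bounds leave a positive power of $\ell$ for each fixed $k$, and an unspecified factor $\ell^{o(1)}$ when $k$ grows.
Polylogarithmic overhead is known for products with two long dimensions \cite{Coppersmith}.
The products in \FD~have only one.

This paper removes the factor $\ell^{o(1)}$ when $m$ is quasi-polynomial in $\ell$.
Suppose that
\begin{equation}\label{range}
m \ge \ell^{\,c_0 \log \ell \log\log \ell}
\end{equation}
for a large enough constant $c_0$.
We show that both products can be computed in $O(m\ell\log^7\ell)$ operations (Theorem~\ref{product}).
Thus, on average over many vectors, every matrix can be applied almost as quickly as a Fourier matrix.
The update time of \FD~drops from $O(m\ell)$ to $O(m\log^7\ell)$ with no change in its output (Theorem~\ref{exact}).
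In a somewhat smaller range the remaining overhead fits inside a machine word, and the update time becomes $O(m)$ (Theorem~\ref{linear}).
The detour through matrix multiplication is unavoidable for the exact guarantee, because any sketch which has it can be used to multiply matrices (Theorem~\ref{converse}).

The idea behind the product is as follows.
Call the application of an $L \times R$ matrix to one vector a unit of work.
Up to error terms which are later removed, about $2b+1$ units suffice for two tasks together.
One applies a matrix which is taller by a factor $1+1/b$ to $b$ vectors.
The other applies a matrix which is wider by the same factor to $b$ other vectors.
The total length of all inputs and outputs is $(2b+1)(L+R)$ on both sides of this exchange, so the matrices grow at no cost per coordinate.
Repeating the exchange $t$ times makes the shape perform a random walk.
The sides grow by about $e^{t/2b}$, while their ratio typically drifts only to $e^{\sqrt{t}/b}$.
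For $t$ near $b^2$ the matrices are exponentially large in $b$ and still almost square.

Several ingredients are borrowed.
The layout in Section~\ref{layout} merges special cases of two constructions from \cite{OpenAI}, the three sector decomposition of a convolution and the separation of a shared tensor leg.
Claim~\ref{shift} is an elementary form of a standard fact about binary forms.
Iterating it was suggested by the way Eisenbud and Schreyer \cite{ES} build vector bundles from products of projective lines.
Removing error terms by interpolation is due to Bini \cite{Bini}.
The contribution here is a recursion which puts these together with only polylogarithmic total overhead, and its consequences for sketching.

\section{The algorithm}\label{thealg}
We write $\|\cdot\|$, $\|\cdot\|_f$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $A_k$ for the best rank $k$ approximation of $A$.
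Logarithms are in base two and $\ell \ge 4$.
As in \cite{Liberty}, we count arithmetic operations and charge $O(\ell^3)$ for diagonalizing a symmetric matrix of size $O(\ell)$.
Algorithm~\ref{alg} is the batched form of \FD, arranged so that the long dimension appears only in two matrix products.

\begin{algorithm}
\caption{\FD~through two products}
\label{alg}
\begin{algorithmic}
\STATE {\bf Input:} $\ell, \;\; A \in \R^{n \times m}$
\STATE $B \leftarrow 0 \in \R^{\ell \times m}$
\FOR{each batch $A'$ of $\ell$ consecutive rows (the last one padded with zeros)}
 \STATE $C \leftarrow$ the rows of $B$ and $A'$ \hfill \# $C \in \R^{2\ell \times m}$
 \STATE $G \leftarrow CC^T$ \hfill \# First product
 \STATE Diagonalize $G = \sum_i \lambda_i u_iu_i^T$ \hfill \# $\lambda_1 \ge \ldots \ge \lambda_{2\ell}$
 \STATE $Q \leftarrow$ the matrix with rows $\sqrt{1-\lambda_\ell/\lambda_i}\; u_i^T$, $\; i \le \ell$ \hfill \# A zero row if $\lambda_i = 0$
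 \STATE $B \leftarrow QC$ \hfill \# Second product
\ENDFOR
\STATE {\bf Return:} $B$
\end{algorithmic}
\end{algorithm}

We call the passage from $C$ to $QC$ a {\it shrink}.
The nonzero eigenvalues of $E = C^TC - (QC)^T(QC)$ are the nonzero values of $\min(\lambda_i,\lambda_\ell)$.
So, with $\delta = \lambda_\ell$,
\begin{equation}\label{loss}
0 \preceq E \preceq \delta I \mbox{\;\;\; and \;\;\;} \tr E \ge \ell\delta \ .
\end{equation}
More generally, replacing $C$ by $C'$ is a {\it shrink with error} $\|N\|_*$ if $C^TC - C'^TC' = E+N$, where $E$ satisfies (\ref{loss}) for some $\delta \ge 0$.
The next claim is the analysis of \cite{GLPW} with an error term added.

\begin{claim}\label{accuracy}
Let $B$ be obtained from the rows of $A$, and zero rows, by any sequence of shrinks of groups of rows.
Suppose their errors sum to at most $\nu$. Then for all $0 \le k<\ell$
\[
\|A^TA - B^TB\| \le \frac{\|A-A_k\|_f^2}{\ell-k} + 2\nu \ .
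\]
If $\nu = 0$ then also $B^TB \preceq A^TA$.
\end{claim}
\begin{proof}
Summing over the shrinks gives $A^TA - B^TB = E+N$, where $0 \preceq E \preceq \Delta I$, $\tr E \ge \ell\Delta$ and $\|N\|_* \le \nu$.
Here $\Delta$ is the sum of the values of $\delta$.
Let $\Pi$ project on the top $k$ right singular vectors of $A$. Since $E \preceq A^TA - N$,
\[
\ell\Delta \le \tr(\Pi E) + \tr((I-\Pi)E) \le k\Delta + \|A-A_k\|_f^2 + \nu \ .
\]
The claim follows from $\|E+N\| \le \Delta+\nu$.
\end{proof}

\subsection{Running time}
The two products are handled by the following theorem, which is proved in Section~\ref{fast}.

\begin{theorem}\label{product}
There is a constant $c_1$ such that the following holds for all integers $2 \le b \le \log \ell$ and $m \ge \ell^{\,c_1 b\log b}$.
Given an $\ell \times \ell$ matrix $M$ and $\ell \times m$ matrices $Y$ and $Z$, the products $MY$ and $ZY^T$ can be computed exactly and deterministically with
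\[
O(m\,\ell^{1+18/b}\log^7\ell)
\]
operations and $O(m)$ auxiliary space.
For $b = \lfloor\log\ell\rfloor$ this is $O(m\ell\log^7\ell)$.
The algorithm works over $\R$, and over every commutative ring containing $1/2$ and an element $\zeta$ with $\zeta^{D/2}=-1$.
Here $D = O(\log^4\ell)$ is a power of two determined by $\ell$ and $b$.
\end{theorem}

We fix $c_0$ so that (\ref{range}) allows us to use Theorem~\ref{product} with size $2\ell$ and $b = \lfloor \log 2\ell\rfloor$.

\begin{theorem}\label{exact}
Assume (\ref{range}).
A deterministic algorithm using $O(m\ell)$ space and $O(m\log^7\ell)$ operations per row, in the worst case, maintains a matrix $B$ with at most $3\ell$ rows such that for all $0 \le k<\ell$
\[
0 \preceq A^TA - B^TB \preceq \frac{\|A-A_k\|_f^2}{\ell-k}\, I \ .
\]
\end{theorem}
\begin{proof}
A shrink in Algorithm~\ref{alg} costs $O(m\ell\log^7\ell + \ell^3)$, and $\ell^2 \le m$.
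Spread this work evenly over the arrival of the next $\ell$ rows, which are kept in a buffer.
In the meantime the sketch consists of the buffer and the input of the unfinished shrink.
Claim~\ref{accuracy} applies with $\nu=0$.
\end{proof}

Claim~\ref{accuracy} allows shrinks in any order.
Hence sketches computed on different machines can be merged, as in \cite{Liberty}, and each merge now costs $O(m\ell\log^7\ell)$.

\subsection{Connection to low rank approximation and regression}
Let $B$ be the output of Algorithm~\ref{alg}.
Let $\Pi_A$ and $\Pi_B$ project on the top $k$ right singular vectors of $A$ and $B$. As in \cite{GP},
\[
\|A\Pi_B\|_f^2 \ge \|B\Pi_B\|_f^2 \ge \|B\Pi_A\|_f^2 \ge \|A\Pi_A\|_f^2 - \frac{k}{\ell-k}\|A-A_k\|_f^2 \ .
\]
For $\ell \ge k+k/\eps$ this gives $\|A - A\Pi_B\|_f^2 \le (1+\eps)\|A-A_k\|_f^2$.
The singular vectors of $B$ cost two more products.
Multiplying $A$ by them costs one product of the form $ZY^T$ for every $\ell$ rows.
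So, if $n \ge \ell$ and (\ref{range}) holds, a relative error rank $k$ approximation can be found in factored form, deterministically, with $O(nm\log^7\ell)$ operations.
A polylogarithmic dependence on the rank is usually obtained from randomized transforms \cite{HMT}.

In the same range, the Gram matrix of an $m \times \ell$ matrix costs $O(m\ell\log^7\ell)$ operations.
So do its singular value decomposition and the exact solution of a least squares problem with $m$ equations and $\ell$ unknowns.

\section{The fast product}\label{fast}
This section proves Theorem~\ref{product}.
We work over a ring as in its statement.
For real inputs we use the complex numbers, at the cost of a constant factor.

It is enough to evaluate the single number $\tr(Z^TMY)$.
The reason is the theorem of Baur and Strassen \cite{BS}.
If a polynomial is computed by a straight line program with $T$ additions, subtractions and multiplications, then one backward pass over that program computes all its first partial derivatives with $O(T)$ operations and space.
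The derivatives of $\tr(Z^TMY)$ with respect to $Z$ form $MY$, and those with respect to $M$ form $ZY^T$.

\subsection{Shortening a matrix}
For $L \ge b$ let $L^+ = L + \lfloor L/b \rfloor$.
Split a matrix $M$ with $L^+$ rows into blocks $M[0],\ldots,M[b]$ of $\lfloor L/b \rfloor$ rows each, and a possibly empty remainder $M[*]$.
Stacking blocks vertically, define two matrices with $L$ rows,
\[
P_0(M) = (M[0];\ldots;M[b-1];M[*]) \ , \qquad P_1(M) = -(M[1];\ldots;M[b];0) \ .
\]

\begin{claim}\label{shift}
There is a linear map from $b$ vectors $z_0,\ldots,z_{b-1}$ of length $L^+$ to $b+1$ vectors $\hat z_0,\ldots,\hat z_b$ of length $L$, computable with $O(bL)$ additions and subtractions, such that for every $M$ and every $0 \le e<b$
\[
z_e^TM = \hat z_e^{\,T} P_0(M) + \hat z_{e+1}^{\,T}P_1(M) \ .
\]
\end{claim}
\begin{proof}
Split the vectors into blocks in the same way.
Set $\hat z_e[*] = z_e[*]$ for $e<b$, and $\hat z_b[*] = 0$.
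Comparing the coefficients of $M[k]$, it remains to satisfy
\[
z_e[k] = \hat z_e[k] - \hat z_{e+1}[k-1] \qquad (0 \le e<b, \;\; 0 \le k \le b),
\]
with the convention that $\hat z_e[-1] = \hat z_e[b] = 0$ for all $e$.
Equations with different values of $e+k$ share no unknowns, so fix $d = e+k$.
If $d<b$, solve the equations for $\hat z_e[k]$ in the order $k = 0,1,\ldots,d$.
If $d \ge b$, solve them for $\hat z_{e+1}[k-1]$ in the order $k = b,b-1,\ldots,d-b+1$.
In both cases each equation determines a new block, whose index lies between $0$ and $b-1$, by one vector addition or subtraction.
\end{proof}

\subsection{Two tasks in one convolution}\label{layout}
Claim~\ref{shift} describes a convolution with $b$ inputs and $b+1$ outputs.
Its transpose has $b+1$ inputs and $b$ outputs.
We interleave $K$ copies of each, where $K$ is chosen later.

Let $q = 2b+1$ and $S = \{0,1,q,q+1\}$.
The table defines a set $U$ of input positions with weights $\alpha$, and a set $V$ of output positions with weights $\beta$.
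In every line the copy number $r$ ranges over $0 \le r<K$.
\[
\begin{array}{l|l|l|l}
 & \mbox{position} & \mbox{range} & \mbox{weight}\\ \hline
\mbox{tall input} & u = rq+e & 0 \le e<b & \alpha(u) = -r\\
\mbox{tall output} & v = rq+e & 0 \le e \le b & \beta(v) = r\\
\mbox{wide input} & u = rq+b+e & 0 \le e \le b & \alpha(u) = r+1\\
\mbox{wide output} & v = (r+1)q+b+1+e & 0 \le e<b & \beta(v) = -r-1
\end{array}
\]
Within $U$, and within $V$, the residue modulo $q$ tells whether a position is tall or wide.

\begin{claim}\label{weights}
If $u \in U$, $v \in V$ and $v-u \in S$ then $0 \le \alpha(u)+\beta(v) < 2K$.
The sum is zero exactly for the pairs
\[
(u,v) = (rq+e,\; rq+e+i) \mbox{\;\;\; and \;\;\;} (u,v) = (rq+b+e+i,\; (r+1)q+b+1+e) \ ,
\]
where $0 \le r<K$, $0 \le e<b$ and $i \in \{0,1\}$. We call these pairs good.
\end{claim}
\begin{proof}
Let $u$ belong to copy $r$.
Suppose $u$ is tall. Then $v$ has residue at most $b$, so it is tall.
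If $v-u \in \{0,1\}$ then $v$ is in copy $r$ and the sum is $0$.
Otherwise $v$ is in copy $r+1$ and the sum is $1$.

Suppose $u$ is wide.
If $v$ is tall and in copy $r'$, the sum is $r+r'+1$, which lies between $1$ and $2K-1$.
If $v$ is wide and $v-u \in \{0,1\}$ then $v$ is in copy $r-1$ and the sum is $1$.
If $v$ is wide and $v-u \in \{q,q+1\}$ then $v$ is in copy $r$ and the sum is $0$.
\end{proof}

\subsection{The recursion}
Let $L_0 = 2b$ and $L_{i+1} = L_i^+$.
We have $L_{i+1} \le (1+1/b)L_i$ and $L_{i+1}-b \ge (1+1/b)(L_i-b)$. Therefore
\begin{equation}\label{sizes}
b(1+1/b)^i \le L_i \le 2b(1+1/b)^i \ .
\end{equation}
For a binary string $\sigma$ let $|\sigma|_0$ and $|\sigma|_1$ count its zeros and ones.
An {\it instance of level $j$} has three parts $({\cal M},{\cal Y},{\cal Z})$.
For each $\sigma \in \{0,1\}^j$, the first part holds one matrix $M_\sigma$ of size $L_{|\sigma|_0} \times L_{|\sigma|_1}$.
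The second holds $(bK)^j$ vectors $y_{\sigma,g}$ of length $L_{|\sigma|_1}$.
The third holds $(bK)^j$ vectors $z_{\sigma,g}$ of length $L_{|\sigma|_0}$.
The value of the instance is
\[
\Phi_j({\cal M},{\cal Y},{\cal Z}) = \sum_{\sigma,g} z_{\sigma,g}^T M_\sigma\, y_{\sigma,g} \ .
\]

\begin{claim}\label{step}
For $j \ge 1$ there are three separate linear maps ${\cal M} \mapsto ({\cal M}^{s})_{s \in S}$, ${\cal Y} \mapsto ({\cal Y}^{u})_{u \in U}$ and ${\cal Z} \mapsto ({\cal Z}^{v})_{v \in V}$, from parts of level $j$ to lists of parts of level $j-1$, such that
\[
\Phi_j({\cal M},{\cal Y},{\cal Z}) = \sum_{(u,v) \ \mathrm{good}} \Phi_{j-1}({\cal M}^{v-u},{\cal Y}^{u},{\cal Z}^{v}) \ .
\]
Each map takes time linear in the size of its input.
\end{claim}
\begin{proof}
For $\tau \in \{0,1\}^{j-1}$ define
\[
M^{i}_\tau = P_i(M_{\tau 0}) \ , \qquad M^{q+1-i}_\tau = P_i(M_{\tau 1}^T)^T \qquad (i = 0,1).
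\]
All four matrices have size $L_{|\tau|_0} \times L_{|\tau|_1}$.
Write the vector index as $g = (g',r,e)$, where $g'$ takes $(bK)^{j-1}$ values, $0 \le r<K$ and $0 \le e<b$.
Fix $\tau$, $g'$ and $r$.
Apply the map of Claim~\ref{shift} to the $b$ vectors $z_{\tau 0,(g',r,e)}$ to get $\hat z_0,\ldots,\hat z_b$.
Apply it to the $b$ vectors $y_{\tau 1,(g',r,e)}$ to get $\hat y_0,\ldots,\hat y_b$.
With the ranges of $e$ given in the table, put
\[
y^{rq+e}_{\tau,g'} = y_{\tau 0,(g',r,e)} \ , \quad
z^{rq+e}_{\tau,g'} = \hat z_e \ , \quad
y^{rq+b+e}_{\tau,g'} = \hat y_e \ , \quad
z^{(r+1)q+b+1+e}_{\tau,g'} = z_{\tau 1,(g',r,e)} \ .
\]
Now fix $e<b$ as well.
By Claim~\ref{shift}, the two good pairs of the first kind contribute
\[
\sum_{i=0,1} \hat z_{e+i}^{\,T}\, P_i(M_{\tau 0})\, y_{\tau 0,g} = z_{\tau 0,g}^T M_{\tau 0}\, y_{\tau 0,g} \ .
\]
The two good pairs of the second kind have $v-u = q+1-i$. They contribute
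\[
\sum_{i=0,1} z_{\tau 1,g}^T\, P_i(M_{\tau 1}^T)^T\, \hat y_{e+i} = z_{\tau 1,g}^T M_{\tau 1}\, y_{\tau 1,g} \ .
\]
Summing over $\tau$ and $g$ gives $\Phi_j$.
\end{proof}

\begin{claim}\label{evaluate}
Let $W > q(K+1)$ and $D \ge \max(W,2Kt)$ be powers of two.
The value of an instance of level $t$ is computed by a straight line program with $O(D\,b\,W^t(t\log W+b))$ operations.
\end{claim}
\begin{proof}
Apply Claim~\ref{step} to the three parts, then to each of the resulting parts, and so on down to level $0$.
This produces $2b \times 2b$ matrices $H(s)$ for $s \in S^t$, and vectors $y(u)$ and $z(v)$ of length $2b$ for $u \in U^t$ and $v \in V^t$.
By induction, $\Phi_t$ is the sum of $z(v)^TH(v-u)y(u)$ over the pairs $(u,v)$ which are good in all $t$ coordinates.

Extend the three arrays by zeros to $(\Z/W\Z)^t$.
Let $\alpha(u)$ and $\beta(v)$ be the sums of the weights of the coordinates, and let
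\[
F(x) = \sum_{v} x^{\beta(v)} z(v)^T \sum_{u} H(v-u)\, x^{\alpha(u)} y(u) \ ,
\]
where $v-u$ is taken modulo $W$.
In each coordinate $0 \le u+s \le q(K+1) < W$ and $0 \le v<W$, so no term wraps around.
By Claim~\ref{weights}, $F$ is a polynomial in $x$ of degree less than $2Kt$, and its constant term is $\Phi_t$.
Since $D$ is a power of two and $\zeta^{D/2} = -1$, we have $\sum_{i<D}\zeta^{id} = 0$ for $0<d<D$. Hence
\[
\Phi_t = \frac{1}{D}\sum_{i=0}^{D-1}F(\zeta^i) \ .
\]

We now count operations.
By (\ref{sizes}), the number of scalars in all the $\cal Y$ parts of level $j$ is at most
\[
W^{t-j}(bK)^j \cdot 2b\,(2+1/b)^j = 2b\,W^{t-j}(qK)^j \le 2b\,W^t \ .
\]
The same holds for the $\cal Z$ parts.
The $\cal M$ parts hold at most $4^{t-j} \cdot 4b^2(2+2/b)^j \le 4b^2W^t$ scalars.
So the arrays are built with $O(tb^2W^t)$ operations.

The inner sum in $F$ is a cyclic convolution.
A fast Fourier transform over $(\Z/W\Z)^t$, with root of unity $\zeta^{D/W}$, costs $O(W^t t\log W)$.
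We transform the $4b^2$ scalar arrays of $H$ once.
After that, each value $F(\zeta^i)$ takes $O(b)$ transforms, $W^t$ products of a $2b \times 2b$ matrix with a vector, and $O(bW^t)$ further operations.
Adding these costs and using $b \le D$ gives the bound.
\end{proof}

\subsection{Choosing the parameters}
\begin{proof}[Proof of Theorem~\ref{product}]
Let $W$ be the least power of two larger than $q(b^2+1)$.
Let $K$ be the largest integer with $q(K+1)<W$.
Then $b^2 \le K = O(b^2)$ and $W \le q(K+2)$.

Let $t$ be the least positive integer for which $b(1+1/b)^{t/2-\sqrt t} \ge \ell$.
This inequality fails at $t=1$, and the exponent grows by less than $1/2$ in each step. So
\begin{equation}\label{depth}
\ell \le b(1+1/b)^{t/2-\sqrt t} \le 2\ell \ .
\end{equation}
We have $(1+1/b)^b \ge 2$, and $t/2-\sqrt t \ge t/4$ for $t \ge 16$.
Therefore $t \le 4b\log\ell+1$.
Let $D$ be the least power of two which is at least $\max(W,2Kt)$.
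Since $b \le \log\ell$, we get $D = O(\log^4\ell)$ and $t\log W+b = O(\log^3\ell)$.

By Chebyshev's inequality, at least three quarters of the strings $\sigma \in \{0,1\}^t$ have both $|\sigma|_0$ and $|\sigma|_1$ at least $t/2-\sqrt t$.
By (\ref{sizes}) and (\ref{depth}), both sides of $M_\sigma$ are then at least $\ell$.
Choose $2^{t-1}$ such strings and let $M_\sigma$ be $M$ padded with zeros for each of them.
For the other strings let $M_\sigma = 0$.
The chosen strings have room for
\[
m_0 = 2^{t-1}(bK)^t
\]
pairs of vectors.
Filling them with $m_0$ columns of $Y$ and $Z$, again padded, makes $\Phi_t$ equal to the contribution of these columns to $\tr(Z^TMY)$.

It remains to compare the cost in Claim~\ref{evaluate} to $m_0$.
We use $(1+\frac{1}{2b})^2 \le (1+\frac1b)(1+\frac{1}{4b^2})$, then (\ref{depth}), and then $\sqrt t/b \le \frac12+\frac{t}{2b^2}$.
\begin{eqnarray*}
\frac{bW^t}{m_0} \;=\; 2b\Big(\frac{W}{2bK}\Big)^t &\le& 2b\Big(1+\frac{1}{2b}\Big)^t\Big(1+\frac{2}{K}\Big)^t\\
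&\le& 2b\Big(1+\frac1b\Big)^{t/2}\exp\Big(\frac{t}{8b^2}+\frac{2t}{b^2}\Big)\\
&\le& 4\ell\exp\Big(\frac{\sqrt t}{b}+\frac{17t}{8b^2}\Big)
\;\le\; 4\ell\exp\Big(\frac12+\frac{3t}{b^2}\Big) \;=\; O(\ell^{1+18/b}) \ .
\end{eqnarray*}
By Claim~\ref{evaluate} and the theorem of Baur and Strassen, both products on a block of $m_0$ columns take $O(T)$ operations and space, where $T = m_0\,\ell^{1+18/b}\log^7\ell$.
Since $m_0 \le W^t = \ell^{O(b\log b)}$, a large enough $c_1$ ensures that $m \ge T \ge m_0$.
Process the $\lceil m/m_0 \rceil$ blocks one after the other.
Concatenate the results for $MY$ and add up those for $ZY^T$.
\end{proof}

\begin{remark}
The saving does not come from very long numbers.
Over the complex numbers all constants in the program have modulus at most one, and the number of paths through it is $W^{O(t)} = m^{O(1)}$.
For inputs of modulus at most one, intermediate values and the amplification of rounding errors are therefore bounded by $m^{O(1)}$.
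\end{remark}

\section{Linear update time}
In this section we also allow the usual unit cost operations on integers of $O(\log m)$ bits, including rounding a number to such an integer.

\begin{theorem}\label{linear}
Fix a constant $a \ge 1$ and assume $\log^{10}\ell = O(\log m)$.
A deterministic algorithm using $O(m\ell)$ space and $O(m)$ operations per row, in the worst case, maintains a matrix $B$ with $O(\ell)$ rows such that for all $0 \le k<\ell$
\[
\|A^TA-B^TB\| \le \frac{\|A-A_k\|_f^2}{\ell-k} + \frac{\|A\|_f^2}{\ell^{a}} \ .
\]
\end{theorem}
Taking $k=0$, $a=1$ and $\ell = \lceil 4/\eps\rceil$ gives the first result in the abstract.
The proof packs several short integers into one, by Kronecker substitution, and computes in the ring used by Sch\"onhage and Strassen \cite{SS}.

\begin{claim}\label{packed}
Assume $\log^{10}\ell = O(\log m)$.
If the entries of $M$, $Y$ and $Z$ are integers of absolute value at most $\ell^c$, for a constant $c$, then $MY$ and $ZY^T$ can be computed with $O(m\ell)$ operations.
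\end{claim}
\begin{proof}
Let $b = \lfloor\log\ell\rfloor$, $m_1 = \lceil\ell^{\,c_1b\log b}\rceil$ and $p = \lceil\log^7\ell\rceil$.
For bounded $\ell$ the schoolbook product suffices, so we may assume that $pm_1 \le m$.
It is then enough to handle $pm_1$ columns with $O(pm_1\ell)$ operations.

Split these columns into blocks $Y_0,\ldots,Y_{p-1}$ and $Z_0,\ldots,Z_{p-1}$ of $m_1$ columns each.
Let $X$ be the least power of two larger than $2pm_1\ell^{2c+1}$, so $\log X = O(\log^3\ell)$. Put
\[
\bar Y = \sum_{i<p} X^iY_i \ , \qquad \bar Z = \sum_{i<p}X^{p-1-i}Z_i \ .
\]
Expand $M\bar Y$ and $\bar Z\bar Y^T$ in powers of $X$.
The coefficient of $X^i$ in the first is $MY_i$.
The coefficient of $X^{p-1}$ in the second is $\sum_i Z_iY_i^T$.
All coefficients have entries smaller than $X/2$ in absolute value, so they can be read off as signed digits in base $X$.
The entries of the two packed products are smaller than $X^{2p}/2$ in absolute value.

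Let $w$ be the least power of two which is at least $\max(2p\log X, D)$.
The packed products are determined by their residues modulo $2^w+1$.
In this ring $2$ is invertible, and $\zeta = 2^{2w/D}$ satisfies $\zeta^{D/2} = -1$.
Since $w = O(\log^{10}\ell) = O(\log m)$, a ring operation takes constant time.
By Theorem~\ref{product} the packed products cost $O(m_1\ell\log^7\ell) = O(pm_1\ell)$.
Packing and unpacking take no longer.
\end{proof}

\begin{claim}\label{rounded}
Assume $\log^{10}\ell = O(\log m)$ and $\ell^{-O(1)} \le \eta \le 1$.
Given $C \in \R^{2\ell\times m}$, one can compute with $O(m\ell)$ operations a shrink $C' \in \R^{\ell \times m}$ with error at most $5\eta\|C\|_f^2$ and with $\|C'\|_f \le (1+\eta)\|C\|_f$.
\end{claim}
\begin{proof}
Assume $C \ne 0$.
Call a column heavy if its squared norm exceeds $\ell\|C\|_f^2/m$.
There are at most $m/\ell$ heavy columns.
Round the entries of all other columns toward zero, to multiples of $\theta = \eta\|C\|_f/\sqrt{2\ell m}$.
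The result $\tilde C$ satisfies $\|\tilde C\|_f \le \|C\|_f$ and $\|C-\tilde C\|_f \le \eta\|C\|_f$.
Each rounded entry is $\theta$ times an integer of absolute value at most $2\ell/\eta$.

Compute $\tilde C\tilde C^T$ by Claim~\ref{packed} on the rounded columns and by the schoolbook method on the heavy ones.
Both cost $O(m\ell)$.
Form the matrix $Q$ of Algorithm~\ref{alg} for $\tilde C$, and note that $\|Q\| \le 1$.
Round its entries toward zero to multiples of $\eta/2\ell$.
This gives $\tilde Q$ with $\|Q-\tilde Q\| \le \eta$.
Compute $C' = \tilde Q\tilde C$ in the same way as the first product.
Then $\|C'\|_f \le (1+\eta)\|C\|_f$.

The matrix $E = \tilde C^T\tilde C-(Q\tilde C)^T(Q\tilde C)$ satisfies (\ref{loss}), and
\[
C^TC-C'^TC'-E = \big(C^TC-\tilde C^T\tilde C\big) + \big((Q\tilde C)^T(Q\tilde C)-C'^TC'\big) \ .
\]
Any two matrices of the same size satisfy $\|X^TX-Y^TY\|_* \le \|X-Y\|_f(\|X\|_f+\|Y\|_f)$.
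So the two terms have nuclear norms at most $2\eta\|C\|_f^2$ and $3\eta\|C\|_f^2$.
\end{proof}

Rounding errors would accumulate over a long stream. We prevent this by using two levels.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\eta = 1/(80\ell^{a+1})$ and cut the stream into epochs of $\ell^2$ rows.
Sketch each epoch from scratch by Algorithm~\ref{alg}, using the shrink of Claim~\ref{rounded}.
Merge the resulting $\ell$ rows into a global sketch by one exact shrink.
With schoolbook products this merge costs $O(m\ell^2)$.

Spread each inner shrink over the next $\ell$ rows and each merge over the next $\ell^2$ rows.
The work per row is then $O(m)$.
At any moment let $B$ consist of the buffered rows, the inputs of unfinished shrinks, and the outputs of shrinks which have not yet been used.
These are $O(\ell)$ rows.

An epoch contains at most $\ell$ inexact shrinks.
The squared Frobenius norm of each of their inputs is at most $(1+\eta)^{2\ell} \le 8$ times that of the rows read in the epoch.
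The errors over the whole stream therefore sum to $\nu \le 40\ell\eta\|A\|_f^2 = \|A\|_f^2/(2\ell^a)$.
Claim~\ref{accuracy} completes the proof.
\end{proof}

\section{Connection to matrix multiplication}
One might hope for a different sketch which is fast for every $\eps$ and avoids matrix products.
Huang \cite{Huang} related sketches with a tail guarantee to the multiplication of sparse matrices.
We show that the original guarantee of \cite{Liberty} is already enough to multiply dense ones.

\begin{theorem}\label{converse}
Let $c \ge 1$ be a constant, let $2 \le N \le m$ with $N$ a power of two, and let $\rho \ge 1$.
Suppose an algorithm sketches matrices with at most $3m$ columns using $\rho m$ operations per row.
Suppose that for all $\eps \ge 1/(256\,cN\log^2N)$ it returns at most $c/\eps$ rows satisfying
\[
0 \preceq A^TA-B^TB \preceq \eps\|A\|_f^2\, I \ .
\]
Then, for $X \in \R^{N \times N}$ and $Y \in \R^{N \times m}$ of spectral norm at most one, all entries of $X^TY$ can be computed to within $2^{-p}$ with $O(p\,\rho\, Nm\log^3N)$ operations.
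\end{theorem}
\begin{proof}
Let $h$ be the least power of two which is at least $(16c\log N)^2$.
A problem of size $r$ is a pair $(F,G)$ of matrices with $hr$ rows each.
Here $F$ has $r$ columns, each of norm at most one, and $G$ has $m+N$ columns and $\|G\| \le 1$.
We estimate $F^TG$ recursively. For $r=1$ we compute it directly.

For $r>1$ split the columns of $F$ into halves $F_1$ and $F_2$.
For each $i$ sketch the matrix $A = [\sqrt h F_i \;\; G]$ with $\eps = 2c/(hr)$.
Write the result, padded to $hr/2$ rows, as $[\sqrt h F' \;\; G']$.
Since $\|A\|_f^2 \le 2hr$, the guarantee gives
\[
F'^TF' \preceq F_i^TF_i \ , \qquad G'^TG' \preceq G^TG \ , \qquad \|F_i^TG-F'^TG'\| \le 4c/\sqrt h \ .
\]
Thus $(F',G')$ is a problem of size $r/2$, and we use its estimate in place of $F_i^TG$.

Starting from size $N$, each row of the final estimate has Euclidean error at most $4c\log N/\sqrt h \le 1/4$.
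Every level of the recursion sketches $2hN$ rows, so the total cost is $O(\rho hNm\log N)$.
Moreover, $G'^TG' \preceq G^TG$ implies that the rows of $G'$ lie in the row space of $G$.
Hence the rows of the final estimate lie in the row space of the initial $G$.

Apply this to $F = X$ and $G = [Y \;\; I_N]/\sqrt2$, both padded with zero rows.
By the last observation the estimate equals $[\tilde X^TY \;\; \tilde X^T]/\sqrt2$ for some matrix $\tilde X$.
It therefore shows both $\tilde X$ and the exact product $\tilde X^TY$.
By the error bound, each column of $X-\tilde X$ has norm at most $\sqrt2/4 < 1/2$.
We may now repeat the procedure with $2(X-\tilde X)$ in place of $X$.
After $p$ rounds, the part of $X$ which has not been multiplied by $Y$ has columns of norm at most $2^{-p}$.
\end{proof}

Take $m=N$.
Extending Theorem~\ref{exact} to all $\ell$ would multiply square matrices to any polynomial accuracy, and Boolean matrices exactly, with $N^2\log^{O(1)}N$ operations.
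For algorithms which work with numbers of moderate length, the best known exponent is $9/4$.

\section{Discussion}
Over a wide range of accuracies, deterministic matrix sketching costs a constant amount of work per input entry, just as counting frequent items does.
Algorithm~\ref{alg} and Theorem~\ref{converse} also identify what governs the update time in general.
For the one sided guarantee it is, up to logarithmic factors, the cost of multiplying an $\ell \times \ell$ matrix by an $\ell \times m$ one.

The results have three limits.
First, they are asymptotic.
The constants and the threshold in (\ref{range}) are far beyond practical sizes, and for that reason we report no experiments.
Second, the update time is measured against $m$ and not against the number of nonzero entries in a row.
Third, Liberty's question remains open when $1/\eps$ is a fixed power of $m$.
For $m = \ell^k$, Theorem~\ref{product} gives update time $m\ell^{O(\log k/k)}$, which is slightly weaker than what follows from \cite{Uznanski}.
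Nearly linear update time in that range would follow from $\omega(1,1,k) = k+1$ for some finite $k$.
In our construction the obstacle is the drift of the random walk on shapes, which forces the use of many small steps.

\end{document}
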